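\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}

\title{Abundance for $\nu=0$ by means of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakayama's abundance theorem for numerical Kodaira dimension $0$ is deduced
from Nadel vanishing and classical Hodge theory.
The proof needs no Zariski decomposition, no minimal models, no case of
Iitaka's conjecture, and no form of Simpson's theorem on jumping loci.
Kawamata's logarithmic version is also obtained.
\end{abstract}

\section{Introduction}

The subject of this note is the following theorem of Nakayama
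\cite{Nakayama}, which is the main theorem of Kawamata's paper \cite{Kawamata}:

\begin{Thm}\label{main}
Suppose that the canonical divisor of a smooth projective variety $X$ is
pseudo-effective, and that $\sup_{m>0} h^0(X, mK_X+A) < \infty$ for every
ample divisor $A$. Then some plurigenus of $X$ is nonzero.
\end{Thm}

Pseudo-effectivity is part of the definition of $\nu=0$ in
\cite[\S 2]{Kawamata} and is implicit in \cite[Theorem 1]{Kawamata}.
Projective space shows that it is needed.

The earlier proofs have two halves.
First, $K_X$ is numerically equivalent to an effective divisor.
This comes from the divisorial Zariski decomposition, or from its analytic
counterpart in Siu's proof \cite{Siu}.
Second, the difference is torsion.
For minimal varieties this was derived from additivity of the Kodaira
dimension in \cite{addition}, and the general case can be reduced to that one
by the minimal model program \cite{Druel,Gongyo}.
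The short proofs \cite{CPT,Kawamata,CKP} pass to a cyclic cover and
quote Simpson's theorem \cite{Simpson}, which he proved using moduli of local
systems and transcendental number theory.
Abundance in general has recently been announced \cite{OpenAI}.
In the account \cite{CP} of that work, irregular varieties are treated
through results on Iitaka's conjecture.

We replace both halves by direct arguments.
The first becomes an application of the pigeonhole principle to Hilbert
polynomials (Proposition~\ref{effective}).
A reader content to quote \cite{CPT} needs nothing more.
For the second (Proposition~\ref{torsion}), hard Lefschetz gives vector fields
with poles, and the boundedness hypothesis makes them regular on an explicit
birational model of $X \times \Pic^0(X)$.
Thus an abelian variety acts on this model.
The canonical bundle is trivial along the orbits, and this is where the
torsion comes from.

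When $K_X$ is numerically trivial, the duality between $1$-forms and vector
fields is classical \cite{Calabi,Matsushima}.
Xu \cite{Xu} used it to study the Albanese map of a KLT pair whose log
canonical divisor is already known to be torsion.
What we add is a way to use it without a minimal model.
The cyclic cover is the one in \cite{CPT,Kawamata}, and finding a section
from a nonzero Hilbert polynomial is a familiar device from Shokurov's
non-vanishing theorem.

The proof of Theorem~\ref{main} occupies Sections 2 and 3.
Section 4 treats Kawamata's version with a reduced normal crossing boundary
(Theorem~\ref{log}).
We do not consider fractional boundaries, or the results of
\cite[\S 4]{Kawamata} and \cite{CKP} in which $\nu=0$ is not assumed.

Varieties are complex, sheaves and sections are algebraic, and line bundles
are written additively.
Numerical equivalence is written $\equiv$ and linear equivalence $\sim$.
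We often use the following consequence of Hodge symmetry: if pull-back by a
morphism of smooth projective varieties is injective on holomorphic $1$-forms,
for example if the morphism is surjective, then pull-back on $\Pic^0$ has
finite kernel.

\section{Thin divisors}

Throughout this section $X$ is smooth and projective of dimension $n$.
We call an effective divisor $N$ {\em thin} if
\[
H^0(X \setminus \Supp N, A) = \bigcup_{j \ge 0} H^0(X, jN+A)
\]
is finite dimensional for every line bundle $A$ on $X$.
The zero divisor is thin.
We call an ample line bundle $A$ {\em sufficiently ample} if its tensor
product $\mathcal{A}$ with the Poincar\'e bundle on $X \times \Pic^0(X)$ is
very ample over $\Pic^0(X)$.
Large multiples of an ample bundle have this property, and it implies that
$A+t$ is very ample for all $t \in \Pic^0(X)$.

\begin{Lem}\label{pull}
Let $f: Y \to X$ be a generically finite surjection from a smooth projective
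variety. If $N$ is thin, then so is every effective divisor supported in
$f^{-1}(\Supp N)$.
\end{Lem}

\begin{proof}
Put $U = X \setminus \Supp N$, and let $A$ be a line bundle on $Y$.
The sheaf $f_*A$ is torsion free, so it embeds in a finite sum of line bundles.
Hence $H^0(f^{-1}U, A) = H^0(U, f_*A)$ is finite dimensional.
\end{proof}

We need two properties of the multiplier ideal $\mathcal{J}(B)$ of an
effective $\mathbf{Q}$-divisor $B$; see \cite[Chapter 9]{Lazarsfeld}.
It is contained in $\mathcal{O}_X(-\lfloor B \rfloor)$, with equality outside
a subset of codimension at least $2$.
If $M$ is a divisor with $M-B$ ample, then
$\mathcal{O}_X(K_X+M) \otimes \mathcal{J}(B)$ has no higher cohomology
(Nadel vanishing).

\begin{Prop}\label{effective}
Let $D$ be a pseudo-effective integral divisor such that
$\sup_{m>0} h^0(X, mD+A) < \infty$ for every ample $A$.
Then $m(D+L) \sim N$ for some $m>0$, some $L \in \Pic^0(X)$ and some thin
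divisor $N$.
\end{Prop}

\begin{proof}
The bound holds for every divisor $A$, since $A$ becomes ample after adding a
suitable effective divisor.
Fix a very ample $H$, and an integer $c$ such that
$h^0(X, K_X+mD+(n+2)H) \le c$ for all $m>0$.

Let $r$ be a positive integer.
Since $D+\frac 1r H$ is big, it is numerically equivalent to an effective
$\mathbf{Q}$-divisor $B$. For $1 \le m \le r$ put
\[
\begin{split}
p_m(k) &= \chi(X, \mathcal{O}_X(K_X+mD+kH) \otimes \mathcal{J}(mB)), \\
R_m &= K_X+mD+(n+2)H - \lfloor mB \rfloor.
\end{split}
\]
For $k \ge 2$ the divisor $mD+kH-mB \equiv (k-\frac mr)H$ is ample, so the
Euler characteristic equals $h^0$.
Hence the $n+1$ integers $p_m(2), \dots, p_m(n+2)$ lie between $0$ and $c$.

The polynomial $p_m$ has degree exactly $n$.
So one of these integers is nonzero, and $R_m$ is linearly equivalent to an
effective divisor.
Moreover $p_m$ lies in a finite set independent of $r$, $B$ and $m$.
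By Riemann--Roch, its coefficient of $k^{n-1}$ determines $R_m \cdot H^{n-1}$,
which is therefore bounded.
Effective divisors of bounded degree form finitely many algebraic families.
Thus the classes of the $R_m$ lie in a finite subset of $\Pic(X)/\Pic^0(X)$
independent of $r$ and $B$.

Take $r$ larger than the cardinality of this subset.
Then $R_{m'}$ and $R_{m''}$ have the same class for some $m' < m''$. Put
\[
m = m''-m', \qquad N = \lfloor m''B \rfloor - \lfloor m'B \rfloor \ge 0.
\]
Then $N-mD$ belongs to the divisible group $\Pic^0(X)$, so $N \sim m(D+L)$
with $L \in \Pic^0(X)$.

Finally, let $A'$ be any line bundle and let $A$ be sufficiently ample.
A nonzero section of $A-jmL$ embeds $H^0(X, jN+A')$ in $H^0(X, jmD+A+A')$,
whose dimension is bounded in $j$. So $N$ is thin.
\end{proof}

\section{Proof of the theorem}

We use the following classical facts.

\begin{enumerate}
\item[(H)] Let $X$ be smooth and projective of dimension $n$, and give
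$L \in \Pic^0(X)$ its unitary flat structure.
The K\"ahler identities hold for $L$-valued forms.
Consequently holomorphic $L$-valued forms are closed, and a K\"ahler class
induces the hard Lefschetz isomorphism
$H^0(X, \Omega_X^{n-1} \otimes L) \to H^1(X, \Omega_X^n \otimes L)$.

\item[(G)] For a projective variety $Z$, the group $\Aut^0(Z)$ is algebraic,
and its Lie algebra consists of the derivations of $\mathcal{O}_Z$ \cite{MO}.
Its action lifts to a projective resolution of $Z$ \cite[Chapter 3]{Kollar}.
If $Z$ is not uniruled, the group contains neither $\mathbf{G}_a$ nor
$\mathbf{G}_m$, so it is an abelian variety by Chevalley's theorem.
\end{enumerate}

\begin{Prop}\label{torsion}
Let $X$ be smooth and projective, and $L \in \Pic^0(X)$.
If $K_X+L$ has a nonzero section $s$ whose divisor $N$ is thin, then $L$ is
torsion.
\end{Prop}

\begin{proof}
Put $n = \dim X$, $U = X \setminus \Supp N$ and $P = \Pic^0(X)$.
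Fix a sufficiently ample $A$, with its bundle $\mathcal{A}$ on $X \times P$.
Let $q: X \times P \to P$ be the projection.
The letter $T$ denotes a nonempty affine open subset of $P$.

\medskip
{\em Step 1. A birational model $Z$ of $X \times P$.}
By semicontinuity, the rank of $q_*\mathcal{A}(jN \times P)$ is at most
$h^0(X, jN+A) \le h^0(U,A)$.
So it is constant from some $j_0$ on.
Restricting sections to the generic fiber of $q$, we find
\begin{equation}\label{poles}
H^0(U \times T, \mathcal{A}) = H^0(X \times T, \mathcal{A}(j_0N \times T)).
\end{equation}
Thus $\mathcal{E}(T) = H^0(U \times T, \mathcal{A})$ defines a coherent sheaf
$\mathcal{E}$ on $P$.
It contains $q_*\mathcal{A}$, so it embeds $U \times P$ in the projective
scheme $\mathbf{P}(\mathcal{E})$.
Let $Z$ be the closure of the image.
The part of $Z$ over $T$ is covered by the spectra of the rings
\begin{equation}\label{charts}
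\mathcal{O}(T)[\,\tau/\sigma \mid \tau \in \mathcal{E}(T)\,]
\subset \mathbf{C}(X \times P), \qquad 0 \ne \sigma \in \mathcal{E}(T).
\end{equation}

\medskip
{\em Step 2. A vector field $w$ on $U \times P$.}
Let $\alpha \ne 0$ be a holomorphic $1$-form on $X$, and let
$\xi \in H^1(X, \mathcal{O}_X)$ be the class of $\bar\alpha$, so that
$\xi \ne 0$.
Let $\omega \in H^1(X, \Omega^1_X)$ be the class given by $d\log$ of the
transition functions of $A$.
It is a nonzero multiple of a K\"ahler class, and it does not change when $A$
is replaced by $A+t$ with $t \in P$.
By (H) there is $\eta \in H^0(X, \Omega_X^{n-1} \otimes L)$ with
\begin{equation}\label{lefschetz}
\omega \wedge \eta + \xi s = 0 \quad \text{in } H^1(X, \Omega^n_X \otimes L).
\end{equation}
Since $s$ has no zeros on $U$, there is a vector field $v$ on $U$ such that
$\beta \wedge \eta = \beta(v)s$ for all local $1$-forms $\beta$.
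Dividing (\ref{lefschetz}) by $s$ gives
\begin{equation}\label{cancel}
\omega(v) + \xi = 0 \quad \text{in } H^1(U, \mathcal{O}_U).
\end{equation}
Regard $\xi$ as an invariant vector field on $P$, and put $w = (v,\xi)$.

\medskip
{\em Step 3. The field $w$ is regular on $Z$.}
Choose local frames $e_i$ of $\mathcal{A}$ on $X \times T$, with
$e_j = g_{ij}e_i$.
The cocycle $w(g_{ij})/g_{ij}$ has a class in
\[
H^1(U \times T, \mathcal{O}) = H^1(U, \mathcal{O}_U) \otimes \mathcal{O}(T).
\]
Evaluate this class at $t \in T$.
Differentiation along $U$ contributes $\omega(v)$.
Differentiation along $T$ contributes $\xi$, by the definition of the
identification $T_tP = H^1(X, \mathcal{O}_X)$.
By (\ref{cancel}) all the values are zero, so the class is zero.
Write $w(g_{ij})/g_{ij} = h_j-h_i$ with $h_i$ regular off $N \times T$. Then
\[
\nabla(ge_i) = (w(g)+h_ig)e_i
\]
defines a $\mathbf{C}$-linear operator $\nabla$ on
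$H^0(U \times T, \mathcal{A}) = \mathcal{E}(T)$, and
\[
w\Big(\frac{\tau}{\sigma}\Big) = \frac{\nabla\tau}{\sigma}
- \frac{\tau}{\sigma} \cdot \frac{\nabla\sigma}{\sigma}.
\]
As $w$ also preserves $\mathcal{O}(T)$, it preserves each ring (\ref{charts}).

\medskip
{\em Step 4. The function $\alpha(v)$ is not identically zero.}
Suppose that it is, so that $\alpha \wedge \eta = 0$.
The form $\bar\eta$ is closed and takes values in the dual of $L$.
By (\ref{lefschetz}) and Stokes' theorem,
\[
\int_X \omega \wedge \eta \wedge \bar\eta
= \pm \int_X s \wedge \overline{\alpha \wedge \eta} = 0.
\]
The left side is a nonzero constant times the squared $L^2$ norm of $\eta$.
Hence $\eta = 0$, and $w = (0,\xi)$.

Now $w$ is regular on $X \times T$ and tangent to each component $\Gamma$ of
$N \times T$, so it does not lower the order of any rational function along
$\Gamma$.
If some $h_i$ had a pole of order $p>0$ along $\Gamma$, then $\nabla$ would
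lower the order of every nonzero element of $\mathcal{E}(T)$ by exactly $p$.
Iterating $\nabla$ would contradict (\ref{poles}).
So the $h_i$ have no poles, and the cocycle of Step 3 is a coboundary on all
of $X \times T$.
Restricting to $X \times \{t\}$ gives $\xi = 0$, which is false.

\medskip
{\em Step 5. Restriction to an orbit.}
Let $G = \Aut^0(Z)$, and replace $Z$ by a $G$-equivariant resolution.
The rational map $Z \dashrightarrow X \to \Alb(X)$ is then a morphism $b$.
The bundle $L$ is the pull-back of some $L_0 \in \Pic^0(\Alb(X))$.
The product of $s$ with a holomorphic volume form on $P$ gives a nonzero
section $s'$ of $K_Z+b^*L_0$.
In particular $Z$ is not uniruled, and $G$ is an abelian variety.

Choose $z \in Z$ with $s'(z) \ne 0$, and define $o: G \to Z$ by $o(g) = gz$.
The derivatives of the action at $z$ trivialize $o^*K_Z$.
So $(bo)^*L_0 \in \Pic^0(G)$ has the nonzero section $o^*s'$, and is therefore
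trivial.

Identify the holomorphic $1$-forms on $\Alb(X)$ with those on $X$.
For each such $\alpha \ne 0$, Steps 2--4 give $w \in \mathrm{Lie}(G)$ such that
the function $(b^*\alpha)(w) = \alpha(v)$ is not identically zero.
This function is regular on $Z$, hence a nonzero constant, and so
$(bo)^*\alpha \ne 0$.
Therefore $(bo)^*$ has finite kernel on $\Pic^0$.
Thus $L_0$ is torsion, and so is $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{effective}, some $m(K_X+L)$ with $L \in \Pic^0(X)$ has a
section with thin divisor $N$.
The $m$-th roots of this section form a finite cover of $X$, \'etale over
$U = X \setminus \Supp N$.
Resolve one irreducible component without changing it over $U$, and call the
result $f: Y \to X$.
The tautological root is a section of $f^*(K_X+L)$.
Its image in $K_Y+f^*L$ has no zeros over $U$, so it has a thin divisor by
Lemma~\ref{pull}.
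By Proposition~\ref{torsion}, $f^*L$ is torsion.
Since $f$ is surjective, $kL \sim 0$ for some $k>0$, and $kmK_X \sim kN$.
\end{proof}

\section{Addendum}

Proposition~\ref{torsion} also leads to the logarithmic theorem of
\cite{Kawamata}:

\begin{Thm}\label{log}
Suppose that $D$ is a reduced simple normal crossing divisor on a smooth
projective variety $X$, that $K_X+D$ is pseudo-effective, and that
$\sup_{m>0} h^0(X, m(K_X+D)+A) < \infty$ for every ample $A$.
Then some positive multiple of $K_X+D$ has a nonzero section.
\end{Thm}

Here the Albanese map need not be birationally isotrivial \cite{BFPT}, so we
look for the group action on a stratum of the boundary.
A {\em stratum} is an irreducible component of an intersection of boundary
components.
We need two further results, neither of which depends on Simpson's theorem.
In both, $\Delta$ is a reduced simple normal crossing divisor on a smooth
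projective variety $S$.

\begin{enumerate}
\item[(V)] If $M$ is nef, and big on $S$ and on every stratum of $\Delta$, then
$K_S+\Delta+M$ has no higher cohomology.
This follows from Kawamata--Viehweg vanishing by induction on the dimension
and the number of components.

\item[(GV)] If $g: S \to B$ is a morphism to an abelian variety and
$g_*\mathcal{O}_S(K_S+\Delta) \ne 0$, then $K_S+\Delta+g^*t$ has a nonzero
section for some $t \in \Pic^0(B)$.
Indeed the direct image is a GV-sheaf \cite[Variant 5.5]{PS}, and every
nonzero GV-sheaf has such a twist \cite[\S 7]{HPS}.
\end{enumerate}

In the next lemma, (1) is proved by Siu's induction for extending sections
\cite{Siu98}, in the algebraic form explained in \cite[\S 11.5]{Lazarsfeld}.
An analogue of (2) for pairs with nef anticanonical class is in \cite{BFPT}.

\begin{Lem}\label{stratum}
Let $Y$ be smooth and projective, and let $N \sim K_Y+E+L$, where $N$ is thin,
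$E \ne 0$ is reduced and $L \in \Pic^0(Y)$.
Suppose that $E$ and $N$ have no common component and that $E+N$ has simple
normal crossing support.
Let $W$ be a minimal stratum of $E$, so that $W \not\subset \Supp N$ and
$N|_W \sim K_W+L|_W$. Then:

(1) $N|_W$ is thin.

(2) The restriction $\Pic^0(Y) \to \Pic^0(W)$ has finite kernel.
\end{Lem}

\begin{proof}
Put $U = Y \setminus \Supp N$.

(1) We may assume that $d = \dim W > 0$.
Let $H$ be very ample on $Y$, put $A = (d+2)H$, and let $\mathfrak{b}_j$ be the
base ideal of $|jN+A|$. We first show:
\begin{equation}\label{extend}
\text{sections of } \mathfrak{b}_j \cdot \mathcal{O}_W((j+1)N+A)
\text{ extend to } H^0(Y, (j+1)N+A).
\end{equation}
Take a log resolution $\pi: Y' \to Y$ of $\mathfrak{b}_j$ and $E+N$ which is an
isomorphism over $U$.
Write $\mathfrak{b}_j\mathcal{O}_{Y'} = \mathcal{O}_{Y'}(-F)$, and let $E'$ and
$W'$ be the strict transforms.
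The bundle $M = \pi^*(jN+A+L)-F$ is nef.
It is big on $Y'$ and on every stratum of $E'$, because these all meet
$\pi^{-1}U$ and $|jN+A|$ embeds $U$.
Choose a chain $Y' = S_0 \supset S_1 \supset \dots \supset S_c = W'$ in which
$S_{i+1}$ is a stratum of codimension one in $S_i$.
Write $(K_{Y'}+E')|_{S_i} = K_{S_i}+\Delta_i$ by adjunction.
Applying (V) to each $\Delta_i-S_{i+1}$, we see that
\[
H^0(Y', K_{Y'}+E'+M) \to H^0(W', K_{W'}+M)
\]
is surjective.
Since $N|_W \sim K_W+L|_W$, a section as in (\ref{extend}) pulls back to an
element of the target.
The push-forward of a preimage is the required extension.

Now let $k>0$, and let $\tau \in H^0(W, kN+H)$ be nonzero, with divisor $C$.
For $0 \le j \le k$ put
\[
J_j = \mathcal{J}(\tfrac jk C) \subset \mathcal{O}_W, \qquad
\mathcal{F}_j = \mathcal{O}_W((j+1)N+A) \otimes J_j.
\]
On $W$ we have $jN+A-iH-\frac jk C \equiv (d+2-i-\frac jk)H$, which is ample
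for $i \le d$.
By Nadel vanishing and Castelnuovo--Mumford regularity
\cite[\S 1.8]{Lazarsfeld}, $\mathcal{F}_j$ is globally generated.

We claim that $J_j \subset \mathfrak{b}_j\mathcal{O}_W$.
This is clear for $j=0$.
If it holds for some $j<k$, then the sections of $\mathcal{F}_j$ extend by
(\ref{extend}), and hence
$J_{j+1} \subset J_j \subset \mathfrak{b}_{j+1}\mathcal{O}_W$.
This proves the claim, so the sections of $\mathcal{F}_k$ extend as well.

Fix a nonzero $u \in H^0(W, N+A-H)$, independently of $\tau$.
As $J_k = \mathcal{O}_W(-C)$, the product $u\tau$ is a section of
$\mathcal{F}_k$ and extends to $Y$.
Thus $h^0(W, kN+H) \le h^0(U,A)$ for all $k$.
Every line bundle on $W$ embeds in some $H|_W$, so (1) follows.

(2) Let $a$ be the Albanese map of $Y$.
It suffices to show that $a(W) = a(Y)$, for then restriction to $W$ is
injective on holomorphic $1$-forms. Suppose otherwise.
Let $\pi: S \to Y$ be the blow-up of $W$, and put $F = \pi^{-1}W$ and
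$\Delta = (\pi^*E)_{\mathrm{red}}-F$.
Then $K_S+\Delta \sim \pi^*(N-L)-F$.
The direct image of this bundle on $\Alb(Y)$ is nonzero over
$a(Y) \setminus a(W)$, since $L$ comes from $\Alb(Y)$.
By (GV), some $N+t$ with $t \in \Pic^0(Y)$ has a nonzero section $\sigma$
vanishing on $W$.

Let $A$ be sufficiently ample, and fix $y \in W \cap U$.
Multiplying $\sigma^k$ by a nonzero section of $A-kt$ gives a nonzero element
of $H^0(U,A)$ vanishing to order at least $k$ at $y$.
As $H^0(U,A)$ is finite dimensional, this is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{log}]
Proposition~\ref{effective} gives a thin divisor $N_0 \sim m(K_X+D+L)$ with
$L \in \Pic^0(X)$.
Construct $f: Y \to X$ as in the proof of Theorem~\ref{main}, choosing the
resolution so that $f^*(D+N_0)$ has simple normal crossing support.
The root gives a section of $K_Y+(f^*D)_{\mathrm{red}}+f^*L$ whose zeros lie
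over $N_0$.
Let $E$ be the sum of the components of $(f^*D)_{\mathrm{red}}$ on which it
does not vanish identically.
We obtain a section of $K_Y+E+f^*L$ whose divisor $N$ has no component in
common with $E$, and $N$ is thin by Lemma~\ref{pull}.

If $E=0$, then $f^*L$ is torsion by Proposition~\ref{torsion}.
Otherwise take $W$ as in Lemma~\ref{stratum}.
Then $f^*L|_W$ is torsion by (1) and Proposition~\ref{torsion}, so $f^*L$ is
torsion by (2).
In either case $kL \sim 0$ for some $k>0$, and $km(K_X+D) \sim kN_0$.
\end{proof}

\end{document}
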